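# A short proof of Eichmair's bound for isoperimetric surfaces in three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichmair proved that in a closed three-manifold with positive Ricci curvature and scalar curvature at least 6, every isoperimetric surface has area less than $4\pi$, unless the manifold is the unit sphere. We prove this by applying one Gauss–Bonnet inequality twice: to small geodesic spheres, and to a single isoperimetric surface, found by sliding an explicit curve until it touches the isoperimetric profile. The profile is never differentiated, and the Gray–Vanhecke expansion is not needed. The argument also gives Eichmair's rigidity theorem for the hemisphere.

## 1. Introduction

Three-manifolds are assumed connected. We write $R$ for the scalar curvature, $|\cdot|$ for volume or area, and $\mathbb S^3$ for the unit sphere. The *isoperimetric profile* $I(V)$ of a closed manifold $M$ is the least perimeter of a set of volume $V\in(0,|M|)$. The boundaries of minimizers are the *isoperimetric surfaces*. We prove both main results of [7].

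**Theorem 1 (Eichmair).** *Let $(M^3,g)$ be closed, with $R\ge6$ and $\operatorname{Ric}>0$. Then every isoperimetric surface has area strictly less than $4\pi$, unless $(M,g)$ is isometric to $\mathbb S^3$.*

**Theorem 2 (Eichmair).** *Let $(M^3,g)$ be compact, with $R\ge6$, $\operatorname{Ric}>0$ and totally geodesic boundary. If $|\partial M|\ge4\pi$ and $\partial M$ is an isoperimetric surface in the double of $M$, then $(M,g)$ is isometric to the hemisphere $\mathbb S^3_+$.*

### Previous proofs

The simplest complete proof I know of is the original one [7]. It has two stages.

1. If $I$ reaches $4\pi$, then $I$ equals the profile of $\mathbb S^3$. This uses the concavity and one-sided derivatives of $I$ [2], and Bray's theorem [3] that the Hawking mass of the nonsmooth function $I$ has nonnegative distributional derivative. It also needs the limit of this mass at volume zero, for which [6] is invoked, uniqueness for a singular ODE, and the solution of the isoperimetric problem in $\mathbb S^3$.
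2. Equality of the profiles forces constant curvature. This uses the Gray–Vanhecke expansion [8] of the volume of a geodesic ball through order $r^7$, which is inverted to expand area in terms of volume.

For metrics on the three-sphere, Theorem 1 also follows from the stronger width estimate of Marques and Neves [10], proved with min-max theory and Ricci flow. Local rigidity theorems related to the second stage are due to Mondino and Templeton-Browne [11], using the Hawking mass of perturbed spheres, and to Cheng [5], using expansions of logarithmic Sobolev functionals.

### What is new

We argue in the opposite order, so that there is no equality of profiles to analyse. Each of the two stages is replaced by an elementary step.

* **Small balls (Section 3).** We write the second variation inequality with a free parameter, so that it applies to geodesic spheres. It shows that small balls about a non-Einstein point enclose more volume than balls in $\mathbb S^3$ with the same boundary area. Only the first curvature term of the shape operator is needed, and the only spherical average is that of a quadratic form.
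* **One barrier (Section 4).** The function $4\pi\sin^2s+\varepsilon\cos2s$ strictly violates, at every $s$, the inequality satisfied by isoperimetric surfaces. Given one ball as above and one volume with $I\ge4\pi$, a maximization over a compact set yields a contradiction.

None of the results listed in stages 1 and 2 is used. The Ricci hypothesis serves only to make one surface connected, and it can be weakened to $\operatorname{Ric}\ge0$ in Theorem 1 (see the final remark).

Several ideas come from Bray [3]: combining unit-speed variations with Gauss–Bonnet, the connectedness argument, and the mass $m$ in Section 3, which we use only for a smooth function. What we need of these is proved below. Comparing a profile with a barrier is also a known technique; see [1, 4, 13].

### Background

To cover the doubled metric in Theorem 2, in Sections 2–4 we let $M$ be a closed three-manifold with a $C^{2,\alpha}$ metric satisfying $R\ge6$. For Theorem 1, everything may be taken smooth.

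Besides textbook Riemannian geometry, we use only the classical existence and regularity theory, which [7] also assumes (see [12, 14]):

* For each $V\in(0,|M|)$ there is a minimizer. Its boundary is a closed embedded $C^3$ surface with constant mean curvature, the constant being the same on all components.
* The function $I$ is lower semicontinuous and positive on $(0,|M|)$. This follows directly from the compactness theorem for sets of finite perimeter, lower semicontinuity of perimeter, and connectedness of $M$.

## 2. One inequality for parallel surfaces

For a positive function $u$ of one variable, put
$$L[u]=u''+3u-\frac{(u')^2}{4u}.$$

Let $\Sigma\subset M$ be a closed embedded $C^3$ surface with unit normal $\nu$, shape operator $h=\nabla\nu$ and mean curvature $H=\operatorname{tr}h$. For boundaries we take the outward normal. For small $|t|$, let $A(t)$ be the area of the parallel surface $\{\exp_x(t\nu):x\in\Sigma\}$. The signed volume swept out by these surfaces has derivative $A(t)$.

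In a parallel frame, the differential $Y(t)$ of $x\mapsto\exp_x(t\nu)$ solves the Jacobi equation $Y''=-\operatorname{Rm}(Y,\nu)\nu$, with $Y(0)=\mathrm{Id}$ and $Y'(0)=h$. The curvature is continuous, so $A=\int_\Sigma\det Y$ is of class $C^2$, and
$$A'(0)=\int_\Sigma H,\qquad A''(0)=\int_\Sigma\big(2\det h-\operatorname{Ric}(\nu,\nu)\big).\tag{1}$$

In dimension three, the plane orthogonal to a unit vector $n$ has sectional curvature
$$\sec(n^\perp)=\tfrac12R-\operatorname{Ric}(n,n).\tag{2}$$

**Lemma 3.** *If $\Sigma$ is connected, then for every constant $\lambda$,*
$$L[A](0)\le4\pi+\int_\Sigma\det(h-\lambda\,\mathrm{Id}).$$

*Proof.* By (2) and the Gauss equation, the Gauss curvature of $\Sigma$ is $K=\frac12R-\operatorname{Ric}(\nu,\nu)+\det h$. So at $t=0$, (1) and Gauss–Bonnet give
$$A''=\int_\Sigma\big(K-\tfrac12R+\det h\big)\le4\pi-3A+\int_\Sigma\det h.$$
Moreover,
$$\int_\Sigma\det h-\int_\Sigma\det(h-\lambda\,\mathrm{Id})=\lambda A'-\lambda^2A\le\frac{(A')^2}{4A}.\qquad\square$$

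**Lemma 4 (Bray).** *If $\operatorname{Ric}>0$, every isoperimetric surface $\Sigma$ is connected and satisfies $L[A](0)\le4\pi$.*

*Proof.* Suppose that $\Sigma_1,\Sigma_2$ are distinct components. Let $f_i(x)$ be the area of the surface parallel to $\Sigma_i$ that has swept out signed volume $x$. By (1), the chain rule and the identity $2\det h=H^2-|h|^2$,
$$f_i'(0)=H,\qquad f_i''(0)=-\frac1{|\Sigma_i|^2}\int_{\Sigma_i}\big(|h|^2+\operatorname{Ric}(\nu,\nu)\big).\tag{3}$$
Thus $f_1(x)+f_2(-x)$ has negative second derivative at $0$. But it has a local minimum there, since this deformation preserves the enclosed volume. Hence $\Sigma$ is connected.

Now take $\lambda=H/2$ in Lemma 3. The symmetric $2\times2$ matrix $h-\lambda\,\mathrm{Id}$ is trace-free, so its determinant is nonpositive. $\square$

## 3. Small balls

Let $E=\operatorname{Ric}-\frac13Rg$. A ball of radius $s$ in $\mathbb S^3$ has boundary area and volume
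$$a_0(s)=4\pi\sin^2s,\qquad v_0(s)=\int_0^sa_0 .$$

**Lemma 5.** *Suppose that $g$ is smooth near $p$ and $E(p)\ne0$. For small $r>0$, let $B_r$ be the geodesic ball of radius $r$ about $p$, and define $\rho(r)\in(0,\pi/4)$ by $|\partial B_r|=a_0(\rho(r))$. Then $|B_r|>v_0(\rho(r))$ for all sufficiently small $r$.*

*Proof.* Let $\theta,e\in T_pM$ be orthonormal, and put $n=\theta\times e$. Transport $e$ parallel along the geodesic $\exp_p(r\theta)$. By the Jacobi equation and (2), the shape operator of $\partial B_r$ satisfies
$$\langle he,e\rangle=\frac1r-\frac r3\sec(\theta\wedge e)+O(r^2)=\lambda+\frac r3E(n,n)+O(r^2),\qquad\lambda=\frac1r-\frac{rR}{18}.$$
Here all curvatures are evaluated at $p$, and the errors are uniform in $\theta$ and $e$. Since $e\mapsto n$ is a rotation of $\theta^\perp$,
$$\det(h-\lambda\,\mathrm{Id})=\frac{r^2}9\det\big(E|_{\theta^\perp}\big)+O(r^3).$$

The minor $\det(E|_{\theta^\perp})$ equals $(\operatorname{cof}E)(\theta,\theta)$, where $\operatorname{cof}E$ is the cofactor matrix. Its average over unit vectors $\theta$ is therefore
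$$\tfrac13\operatorname{tr}\operatorname{cof}E=\tfrac16\big((\operatorname{tr}E)^2-|E|^2\big)=-\tfrac16|E|^2.$$
The spheres $\partial B_r$ are parallel surfaces with area element $r^2(1+O(r^2))\,d\theta$. For $A(r)=|\partial B_r|$ and small $r>0$, Lemma 3 thus gives
$$L[A](r)\le4\pi-\frac{2\pi}{27}|E(p)|^2r^4+O(r^5)<4\pi .$$

To integrate this inequality, set
$$m=A^{-1/2}\big(16\pi A-4A^2-(A')^2\big),\qquad\text{so that}\qquad m'=2A^{-1/2}A'\,\big(4\pi-L[A]\big).$$
As $r\to0$ we have $A\sim4\pi r^2$ and $A'\sim8\pi r$. Hence $m(0^+)=0$ and $m'>0$ for small $r$, so
$$(A')^2<16\pi A-4A^2.$$
With $A=4\pi\sin^2\rho$, this says $(\rho')^2<1$. Therefore
$$|B_r|=\int_0^ra_0(\rho(t))\,dt>\int_0^ra_0(\rho(t))\,\rho'(t)\,dt=v_0(\rho(r)).\qquad\square$$

## 4. Sliding a barrier

**Proposition 6.** *Suppose that $\operatorname{Ric}>0$, and that $E(p)\neq0$ at some point $p$ near which $g$ is smooth. Then $I(V)<4\pi$ for all $V$.*

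*Proof.* Suppose that $I(V_0)\ge4\pi$. By Lemma 5, there are a ball $B$ with $|B|<V_0$ and numbers $\sigma\in(0,\pi/4)$ and $\delta>0$ such that
$$|\partial B|=a_0(\sigma),\qquad|B|=v_0(\sigma)+2\delta .$$

**The barrier.** Fix $0<\varepsilon<\min\{2\pi,\ \delta,\ \min_{[\delta,V_0]}I\}$, and put
$$a(s)=a_0(s)+\varepsilon\cos2s=2\pi-(2\pi-\varepsilon)\cos2s,\qquad v(s)=\int_0^sa=v_0(s)+\frac\varepsilon2\sin2s .$$
Then
$$\varepsilon\le a\le4\pi-\varepsilon,\qquad a''=8\pi-4a,\qquad(a')^2=4(a-\varepsilon)(4\pi-\varepsilon-a).$$
Consequently, for all $s$,
$$L[a]=4\pi+\frac{\varepsilon(4\pi-\varepsilon)}a>4\pi.\tag{4}$$

**The contact point.** We slide the curve $(v(s),a(s))$, $s\ge0$, to the right until its last contact with the region above the graph of $I|_{[\delta,V_0]}$. Precisely, consider
$$\mathcal C=\big\{(V,s):\ s\ge0,\quad\delta+v(s)\le V\le V_0,\quad I(V)\le a(s)\big\}.$$
This set is compact, because $I$ is lower semicontinuous and $v(s)\ge\varepsilon s$. It contains $(|B|,\sigma)$, since $|B|-v(\sigma)>\delta$ and $I(|B|)\le a_0(\sigma)\le a(\sigma)$.

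Let $(V_*,s_*)$ maximize $V-v(s)$ on $\mathcal C$, and call the maximum $\tau$. Then:

* $\tau\ge|B|-v(\sigma)>\delta$;
* $s_*>0$, because $a(0)=\varepsilon<I(V_*)\le a(s_*)$;
* $V_*<V_0$, because $I(V_*)\le a(s_*)<4\pi\le I(V_0)$.

So for $s$ near $s_*$ and small $\eta>0$, the pair $(\tau+v(s),\,s-\eta)$ satisfies the first two conditions defining $\mathcal C$. By maximality of $\tau$, it violates the third. Letting $\eta\to0$ gives
$$I(\tau+v(s))\ge a(s)\qquad\text{for $s$ near $s_*$.}\tag{5}$$
Equality holds at $s_*$, since $(V_*,s_*)\in\mathcal C$.

**The contradiction.** Take an isoperimetric surface enclosing volume $V_*$. Let $A(t)$ and $V(t)$ be the area and enclosed volume of its parallel surfaces. Since $v'=a>0$, the equation $V(t)=\tau+v(s(t))$ defines a $C^3$ function $s(t)$ with $s(0)=s_*$. Differentiating this equation and using (5), we obtain
$$a(s(t))\,s'(t)=A(t)\ge I(V(t))\ge a(s(t)),$$
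with equality at $t=0$. Thus $s'$ has a local minimum, equal to $1$, at $t=0$. Hence $s''(0)=0$ and $s'''(0)\ge0$.

Differentiating $A=a(s)\,s'$ now gives
$$A(0)=a(s_*),\qquad A'(0)=a'(s_*),\qquad A''(0)=a''(s_*)+a(s_*)\,s'''(0)\ge a''(s_*).$$
By (4), $L[A](0)\ge L[a](s_*)>4\pi$. This contradicts Lemma 4. $\square$

## 5. Proofs of the theorems

**Proof of Theorem 1.** By Proposition 6 we may assume that $E\equiv0$. By (2) and Schur's lemma, $M$ has constant curvature, which is at least $1$. So $M=S/\Gamma$, where $S\subset\mathbb R^4$ is the sphere of radius $\ell\le1$ and $\Gamma\subset O(4)$ is a finite group acting freely on $S$.

Fix $p\in M$ and a lift $\tilde p\in S$. The distance sphere of radius $r$ about $p$ lies in the image of the distance sphere of radius $r$ about $\tilde p$. Its area is therefore at most $4\pi\ell^2\sin^2(r/\ell)$. The balls about $p$ realize every volume, so $I<4\pi$ if $\ell<1$.

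Suppose that $\ell=1$ and $\Gamma$ is nontrivial. The vector $\sum_{\gamma\in\Gamma}\gamma\tilde p$ is fixed by $\Gamma$, so it is zero. Thus every $x\in S$ has $\langle x,\gamma\tilde p\rangle\ge0$ for some $\gamma$, and the closed ball of radius $\pi/2$ about $p$ is all of $M$. Every volume in $(0,|M|)$ is therefore realized with $r<\pi/2$, and again $I<4\pi$.

The only remaining case is $M=\mathbb S^3$. $\square$

**Proof of Theorem 2.** Near $\partial M$, write $g=dt^2+g_t$, where $t$ is the distance to the boundary. The boundary is totally geodesic, so $\partial_tg_t=0$ at $t=0$. The doubled metric $dt^2+g_{|t|}$ is therefore of class $C^{2,1}$. It satisfies $R\ge6$ and $\operatorname{Ric}>0$, and it is smooth away from $\partial M$.

By hypothesis, the profile of the double takes a value at least $4\pi$. Proposition 6 then gives $E=0$ in the interior of $M$, so $g$ has constant curvature $k\ge1$. It follows that $g_t=\cos^2(\sqrt k\,t)\,g_0$, so the doubled metric is smooth. By Theorem 1, the double is $\mathbb S^3$.

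Each component of $\partial M$ is closed and totally geodesic, hence a great sphere. Any two great spheres meet, so there is only one component, and $M$ is a hemisphere. $\square$

**Remark.** Theorem 1 remains true under $\operatorname{Ric}\ge0$. Only the last line of the proof of Proposition 6 changes. That proof produces an isoperimetric surface $\Sigma$ with $|\Sigma|<4\pi$ and $L[A](0)>4\pi$. By Lemma 3 with $\lambda=H/2$, it is disconnected. Minimality gives $f_1''(0)+f_2''(0)\ge0$ for any two components, so (3) forces $h\equiv0$.

For a minimal surface in a manifold with $\operatorname{Ric}\ge0$, the Jacobian of $x\mapsto\exp_x(t\nu)$ is at most $1$ up to the first focal point [9]. Hence every level set of the signed distance from $\Sigma$ has area at most $|\Sigma|$. The sublevel sets realize every volume, so $I(V_0)\le|\Sigma|<4\pi$, a contradiction.
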